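\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Resonant IR control of the instability of an attractive atom laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the instability of a uniform atom laser with negative scattering length can be removed at all wavelengths while the interaction stays attractive at every instant. The pump and the IR shift of the interaction are modulated in phase at the relaxation frequency of the laser. We use the Gross-Pitaevskii equation coupled to a diffusing reservoir, without adiabatic elimination. For any strength of the attraction, both modulations can be arbitrarily shallow if the output coupling is large enough. In that limit we find the sharp threshold for the product of their depths. Neither modulation works alone. Stability is proved for the nonlinear equations, in infinite three-dimensional space and in periodic boxes of any size. We also prove that periodic controls giving a stable, always attractive laser exist if and only if condensed atoms escape faster than uncondensed ones.
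\end{abstract}
\maketitle

The first atom lasers drained a condensate prepared in advance \cite{mewes,bloch}. Pumping was demonstrated later \cite{robins}, and condensation can now be sustained continuously \cite{chen}. Whether a pumped condensate stays in one mode is a separate question. Simulations show instability below a critical scattering length \cite{haine}. A narrow pump helps \cite{hope}, while feedback usually leaves the stability class unchanged \cite{john}. For attractive atoms such as $^7$Li, Castellano and Vinck \cite{cv} proposed to shift the interaction with a constant infrared (IR) field. They applied the Benjamin-Feir criterion to the complex Ginzburg-Landau equation (CGLE) of Ref.~\cite{abc}, and found that cancelling part of the attraction was enough.

Other remedies act on the dispersion or on the size of the system. Polariton condensates, which obey similar equations \cite{wc}, are stabilized by a negative effective mass \cite{baboux} or a small pump spot \cite{fontaine}. The work closest to ours is that of Kumar {\it et al.} \cite{kumar}, who suppressed the instability of the CGLE numerically with a potential periodic in both space and time. Spatial gratings of index and pump have been proposed for semiconductor lasers \cite{ahmed}. A scattering length that oscillates in time can sustain two-dimensional solitons \cite{saito}, but it leaves instability bands in a closed uniform condensate \cite{rapti}. For the reservoir model, well-posedness in one dimension and the behaviour of uniform solutions were treated rigorously in Ref.~\cite{anto}.

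In this paper we use controls that depend on time only. We first show that in the full model a constant IR field has to cancel all of the attraction. We then prove that an arbitrarily small IR field suffices, provided it oscillates together with the pump and the output coupling is large. The resulting criterion is Eq.~(\ref{crit}). We know of no earlier scheme that stabilizes an infinite, always attractive condensate by spatially uniform modulations.\\

The model is that of Refs.~\cite{kneer,abc,cv} before the reservoir is eliminated:
\begin{align}
\partial_t\phi&=i\beta\nabla^2\phi-iG(t)|\phi|^2\phi+\tfrac12(\Gamma n-\gamma_c)\phi,\label{gp}\\
\partial_t n&=R(t)-\gamma_u n-\Gamma|\phi|^2n+D\nabla^2n.\label{res}
\end{align}
Here $\phi$ is the condensate field, $n$ the uncondensed density and $\beta=\hbar/2m$. The escape rates $\gamma_c,\gamma_u$, the coupling $\Gamma$ and the diffusion constant $D$ are positive. As in Ref.~\cite{cv}, the net interaction is $G=g/\hbar+\Omega V$, where $g$ is the bare interaction constant, $\Omega$ the IR Rabi frequency and $V$ the volume. We take a flat trap, which is the case in which the potential can be removed by a phase rotation. The controls $R>0$ and $G$ are smooth and have a common period. Brackets $\av{\cdot}$ denote the average over that period.

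A uniform lasing state is given by positive periodic densities $\rho(t),\bar n(t)$ with
\be
\dot\rho=(\Gamma\bar n-\gamma_c)\rho,\quad \dot{\bar n}=R-A\bar n,\quad A=\gamma_u+\Gamma\rho.\label{unif}
\ee
These equations do not contain $G$. Put $q=G\rho$ and $b=\Gamma^2\bar n\rho$, and write
\be
\phi=\sqrt\rho\,e^{-i\int q\,dt}(1+u+i\theta),\qquad n=\bar n-2y/\Gamma,\label{pert}
\ee
with $u,\theta,y$ real. For a Fourier mode $k$, with $\ep=\beta k^2$ and $\delta=D/\beta$, linearization gives
\be
\begin{split}
\dot u&=\ep\theta-y,\qquad \dot\theta=-(\ep+2q)u,\\
\dot y&=-(A+\delta\ep)y+bu.
\end{split}\label{lin}
\ee
At $\ep=0$ the pair $(u,y)$ decouples and describes the relaxation oscillations. If these decay, there is a unique periodic solution of
\be
\dot\chi=1-Y,\qquad \dot Y=-AY+b\chi.\label{chi}
\ee
The function $\chi(t)$ is the response of $\ln\rho$ to a small constant added gain. We call the lasing state {\it stable} if:

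(i) the two Floquet multipliers of the pair $(u,y)$ at $\ep=0$ lie strictly inside the unit circle;

(ii) $\av{q\chi}>0$;

(iii) for every $\ep>0$, all three multipliers of Eq.~(\ref{lin}) lie strictly inside the unit circle.\\

Condition (ii) comes from the long waves, by the usual phase diffusion argument \cite{kuramoto}. Assume (i). At $\ep=0$ the multiplier $1$ is simple and belongs to $(u,\theta,y)=(0,1,0)$. It continues analytically to a solution $e^{\lambda t}(U,\Theta,\tilde Y)$ with periodic components, normalized by $\av\Theta=1$. To first order in $\ep$ the equations for $U$ and $\tilde Y$ are Eq.~(\ref{chi}), so $U=\ep\chi+O(\ep^2)$. Averaging the equation for $\Theta$ gives
\be
\lambda=-\ep\,\av{(\ep+2q)(\chi+O(\ep))}.\label{long}
\ee
The phase diffusion constant is therefore $2\beta\av{q\chi}$. If it is negative, all sufficiently long waves grow exponentially. The interaction enters it with the weight $\rho\chi$. Our scheme makes this weight change sign during the cycle.

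Short waves are always damped, although weakly. Put $r^2=u^2+\theta^2$, $\tilde b=b/(1+\delta^2)$ and $z=y-\tilde b(\delta u-\theta)/\ep$. For large $\ep$, Eq.~(\ref{lin}) gives $\dot z=-\delta\ep z+O(|z|+r/\ep)$. Consider
\be
\begin{split}
W={}&r^2+\frac q\ep(u^2-\theta^2)\\
&+\frac{d_1u\theta-d_2(u^2-\theta^2)}{\ep^2}+\Lambda z^2,
\end{split}
\ee
with $d_1=\dot q-\delta\tilde b$, $d_2=q^2+\tilde b/2$ and a constant $\Lambda$. The first line has time derivative
\[
-\frac{\delta\tilde b}{\ep}r^2+\frac{d_1(u^2-\theta^2)+4d_2u\theta}{\ep}+O\Big(r|z|+\frac{r^2}{\ep^2}\Big).
\]
Up to $O(r^2+r|z|)$, the derivatives of $u\theta$ and $u^2-\theta^2$ are $-\ep(u^2-\theta^2)$ and $4\ep u\theta$. The $\ep^{-2}$ term of $W$ thus cancels the middle fraction. With $c_0=\delta\min\tilde b$ we obtain
\[
\begin{split}
\dot W\le{}&-c_0r^2/\ep-2\Lambda\delta\ep z^2+C(r|z|+r^2/\ep^2)\\
&+C\Lambda(z^2+r|z|/\ep).
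\end{split}
\]
Now $Cr|z|\le c_0r^2/4\ep+C^2\ep z^2/c_0$, so we choose $\Lambda=C^2/(c_0\delta)$. For $\ep$ larger than some $E$ the remaining terms are absorbed, $W$ is comparable to $r^2+y^2$, and
\be
\dot W\le-cW/\ep\qquad(\ep\ge E).\label{short}
\ee
The constants $c,E>0$ depend only on $\delta$, a positive lower bound for $b$, and bounds for $A,b,\dot b,q,\dot q,\ddot q$.\\

These two estimates let us pass to the nonlinear equations. Let $S_k(t,t')$ be the propagator of Eq.~(\ref{lin}) for a stable state. We use Eq.~(\ref{long}) with (i) and (ii) at small $k$, Eq.~(\ref{short}) at large $k$, and (iii) on the compact range in between. This gives
\be
\|S_k(t,t')\|\le C\exp\Big[-\frac{c\,k^2}{1+k^4}(t-t')\Big].\label{decay}
\ee
The damping vanishes as $k\to\infty$, so decay costs derivatives. We handle this in the standard way for such symbols \cite{ide}.

In $\mathbb R^3$ let $S$ be the propagator in real space, and put $|f|_*=\|f\|_{L^1}+\|f\|_{H^5}$ and $\varpi=1+t-t'$. For $k\ge1$, Eq.~(\ref{decay}) is at most $C(k^2/\varpi)^{j}$ for any fixed $j\ge0$. Splitting the Fourier integral at $k=1$ gives $\|Sf\|_{H^5}\le C\|f\|_{H^5}$ and
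\[
\|Sf\|_{L^2}\le C\varpi^{-3/4}|f|_*,\quad \|Sf\|_{L^\infty}\le C\varpi^{-3/2}|f|_*.
\]
The exact equation for $Z=(u,\theta,y)$ differs from the linear one by a term $N(Z)$. This term is a polynomial with only quadratic and cubic parts. It has bounded coefficients and contains no derivatives, so the equation is locally well posed in $H^5$. Let $M(t)$ be the supremum over $t'\le t$ of
\[
\|Z\|_{H^5}+(1+t')^{3/4}\|Z\|_{L^2}+(1+t')^{3/2}\|Z\|_{L^\infty}.
\]
As long as $M\le1$,
\[
|N|_*\le C\big(\|Z\|_{L^2}^2+\|Z\|_{L^\infty}\|Z\|_{H^5}\big)\le\frac{CM^2}{(1+t')^{3/2}}.
\]
The convolution of $(1+t)^{-j}$ with $(1+t)^{-3/2}$ is $O((1+t)^{-j})$ for $0\le j\le3/2$. Duhamel's formula then yields $M\le C|Z(0)|_*+CM^2$. For small data, continuity keeps $M\le2C|Z(0)|_*$ for all time.

In a periodic box we insert in Eq.~(\ref{pert}) a global phase $e^{i\vartheta(t)}$, chosen so that $\theta$ has zero spatial mean. The mean of the $\theta$ equation gives $|\dot\vartheta|\le C\|Z\|_{L^\infty}$, and the new terms in the other components are quadratic. The $k=0$ mode decays by (i), and the other wavenumbers are bounded away from zero. The same argument therefore applies with $|f|_*=\|f\|_{H^5}$. We have shown:

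{\it Around a stable state, every perturbation that is small in $H^5\cap L^1(\mathbb R^3)$ exists for all time and decays uniformly in space as $O(t^{-3/2})$. The same holds for small $H^5$ perturbations in a periodic box of any size in one, two or three dimensions, up to a convergent global phase.}\\

We next rule out the simpler controls. For constant $R$ and $G$, Eq.~(\ref{lin}) has the characteristic equation
\be
\lambda^3+a\lambda^2+(P+b)\lambda+aP=0,\label{cubic}
\ee
where $a=A+\delta\ep$ and $P=\ep(\ep+2q)$. This is a special case of the dispersion relation of Ref.~\cite{wc}. By the Routh-Hurwitz test all roots have negative real part exactly when $P>0$, and one root is positive when $P<0$. Hence every constant $G<0$ is unstable, whatever $R$ and $D$ are.

For the $^7$Li data of Ref.~\cite{cv}, $g/\hbar=-1.61\times10^{-16}\,$m$^3$s$^{-1}$ and $V=2.5\times10^{-16}\,$m$^3$, a constant field must satisfy $\Omega\ge0.644\,$s$^{-1}$. The window $0.35<\Omega<0.6$ reported there is thus unstable in Eqs.~(\ref{gp}) and (\ref{res}). The discrepancy arises because the reduction to the CGLE lets the Laplacian of the reservoir act on $\phi$. That damps phase gradients, whereas the reservoir sees only $|\phi|^2$.

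If only $G$ is modulated, $\rho$ and $\bar n$ are constant. Indeed Eq.~(\ref{unif}) has divergence $-A<0$ in the variables $(\ln\rho,\bar n)$, and so has no cycles. Then (i) holds and $\chi=A/b$, so long waves grow whenever $\av G<0$.

For a modulated pump, assume (i) and put $X=1-Y+\Gamma\rho\chi$. Equations~(\ref{unif}) and (\ref{chi}) give
\be
\begin{split}
\dot\chi&=X-\Gamma\rho\chi,\\
\dot X&=A-\gamma_uX+(\gamma_u-\gamma_c)\Gamma\rho\chi.
\end{split}\label{coop}
\ee
Averaging both lines yields
\be
\av{\rho\chi}=\av A/\Gamma\gamma_c>0.\label{sum}
\ee
So (ii) fails for constant $G<0$, whatever the waveform of the pump. {\it Neither modulation alone can stabilize a laser with $\av G<0$.}\\

We now modulate both. Fix a density $\rho_0>0$, a mean interaction $G_0<0$, and amplitudes $G_1>0$ and $K>0$. Let $A_0=\gamma_u+\Gamma\rho_0$, let $\omega=(\Gamma\rho_0\gamma_c)^{1/2}$ be the relaxation frequency, and take
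\be
\begin{split}
G&=G_0+G_1\cos\omega t,\\
R&=\frac{A_0\gamma_c}{\Gamma}\Big(1+\frac{KA_0}{\gamma_c}\cos\omega t\Big).
\end{split}\label{drive}
\ee
We let $\gamma_c$ grow with $\rho_0,G_0,G_1,K,\beta,\Gamma,\gamma_u,D$ fixed. The mean pump then stays at $A_0/\gamma_u$ times threshold, and $\kappa=A_0/\omega$ tends to zero. Write $p=\Gamma\rho_0/A_0$ and $q_j=G_j\rho_0/A_0$. Until further notice, primes are derivatives in $\tau=\omega t$, and $\ep,A,q,y,\lambda$ are in units of $\omega$ and $b$ in units of $\omega^2$. Equation~(\ref{lin}) keeps its form.

With $\rho=\rho_0e^{\kappa L}$ we have $\Gamma\bar n=\gamma_c(1+p\kappa^2L')$. Equation~(\ref{unif}) becomes $L''+L+\kappa\mathcal N=0$, where
\[
\mathcal N=\frac{e^{\kappa L}-1-\kappa L}{\kappa^2}+(1-p+pe^{\kappa L})L'-K\cos\tau.
\]
Let $\Pi$ project $2\pi$-periodic functions on $\cos\tau$ and $\sin\tau$. The periodic problem is equivalent to
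\[
(1-\Pi)(L''+L+\kappa\mathcal N)=0,\qquad\Pi\mathcal N=0.
\]
At $\kappa=0$ we have $\mathcal N=L^2/2+L'-K\cos\tau$, and $L=K\sin\tau$ is a solution. The linearization about it is triangular. Its diagonal blocks, $\partial_\tau^2+1$ off the first harmonic and $\partial_\tau$ on it, are invertible. The implicit function theorem gives a lasing state $L=K\sin\tau+O(\kappa)$, with any fixed number of derivatives. Therefore
\be
\begin{split}
A&=\kappa+p\kappa^2K\sin\tau+O(\kappa^3),\\
b&=1+\kappa K\sin\tau+O(\kappa^2),\\
q&=\kappa(q_0+q_1\cos\tau)+O(\kappa^2).
\end{split}\label{coef}
\ee

Put $\zeta=\ep\theta$, and keep the notation $a=A+\delta\ep$, $P=\ep(\ep+2q)$. Eliminating $y$ from Eq.~(\ref{lin}) gives exactly
\be
u''+au'+(b+P)u=a\zeta,\qquad\zeta'=-Pu.\label{osc}
\ee
For $\ep>0$ this is equivalent to Eq.~(\ref{lin}). For $\ep=0$ its invariant plane $\zeta=0$ is the system in (i).

We first treat the range where $\alpha=\kappa+\delta\ep$ is small. Let $s=\kappa/\alpha\in(0,1]$. Uniformly in $s$, Eq.~(\ref{coef}) gives
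\be
\begin{split}
a&=\alpha+\alpha^2s^2pK\sin\tau+O(\alpha^3),\\
b&=1+\alpha sK\sin\tau+O(\alpha^2),\\
P&=\ep\alpha\Big[\frac{1-s}{\delta}+2s(q_0+q_1\cos\tau)+O(\alpha)\Big].
\end{split}\label{coef2}
\ee
In particular $P=O(\alpha^2)$, so $\zeta'=O(\alpha^2)$ and
\[
u''+u=\alpha(\zeta-u'-sKu\sin\tau)+O(\alpha^2).
\]
On the unperturbed solutions, the only first harmonic on the right comes from $-u'$. By variation of constants, the monodromy matrix in the variables $(u,u',\zeta)$ is
\be
I-\pi\alpha\,{\rm diag}(1,1,0)+O(\alpha^2).
\ee
Two multipliers equal $1-\pi\alpha+O(\alpha^2)$ and lie inside the unit circle. The third, $e^{2\pi\lambda}$, is real and simple, with eigenvector $(O(\alpha),O(\alpha),1)$. At $\ep=0$ the first two belong to the plane $\zeta=0$, which proves (i).

On the third Floquet solution $u$ and $u'$ are $O(\alpha)$ over one period. Hence $\zeta=1+O(\alpha^3)$ and $\lambda=O(\alpha^3)$. Write $u=\alpha e^{\lambda\tau}v$, where $v$ is periodic and bounded together with $v'$. Equation~(\ref{osc}) becomes
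\[
v''+v+\alpha\big(v'+sKv\sin\tau-s^2pK\sin\tau\big)=1+O(\alpha^2).
\]
The harmonics other than the first give $v=1+v_c\cos\tau+v_s\sin\tau+O(\alpha)$. The first harmonic requires $\Pi$ of the parenthesis to be $O(\alpha)$. This means $v_s=O(\alpha)$ and $v_c=sK(1-ps)+O(\alpha)$. Averaging the equation for $\zeta$ gives $\lambda(1+O(\alpha^3))=-\alpha\av{Pv}$, that is,
\be
\begin{split}
\lambda&=-\ep\alpha^2\,[h(s)+O(\alpha)],\\
h(s)&=\frac{1-s}{\delta}+2q_0s+Kq_1s^2(1-ps).
\end{split}\label{slow}
\ee

Suppose that $h>0$ on $[0,1]$. Then there is an $\alpha_0>0$, independent of $\kappa$, such that $\lambda\le-\frac12\ep\alpha^2\min h$ whenever $\alpha\le\alpha_0$. For small $\kappa$ this proves (iii) in that range. Comparison with Eq.~(\ref{long}) as $\ep\to0$ proves (ii).

If $\alpha\ge\alpha_0$ and $\kappa\le\alpha_0/2$, then $\ep\ge\alpha_0/2\delta$. The range $\ep\ge E$ is covered by Eq.~(\ref{short}), and $E$ is independent of $\kappa$ by Eq.~(\ref{coef}). There remains the compact interval $[\alpha_0/2\delta,E]$. At $\kappa=0$ the system there is autonomous, with $a=\delta\ep$, $b=1$ and $P=\ep^2>0$, and it is strictly damped by Eq.~(\ref{cubic}). By continuity it stays so for small $\kappa$. This completes (iii).

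Conversely, suppose $h(s)<0$ for some $s\in(0,1)$. Equation~(\ref{slow}) at $\alpha=\kappa/s$ then gives $\lambda>0$ for small $\kappa$.\\

We return to physical units, in which $s=A_0/(A_0+\delta\ep)$. Then $h(0)=1/\delta$, and for $s>0$ we have $h=F/(A_0+\delta\ep)^2$ with
\be
\begin{split}
F(\ep)={}&(A_0+\delta\ep)(\ep+2G_0\rho_0)\\
&+KG_1\rho_0A_0\,\frac{\gamma_u+\delta\ep}{A_0+\delta\ep}.
\end{split}
\ee
The first line contains the instability band of the unmodulated laser. The second is the effect of the control. In terms of the relative depths $\eta_G=G_1/|G_0|$ and $\eta_R=KA_0/\gamma_c$, $F$ is positive for all $\ep\ge0$ exactly when
\be
\eta_G\,\eta_R>\frac{\gamma_*}{\gamma_c},\label{crit}
\ee
where
\be
\gamma_*=\max_{\ep\ge0}\frac{(A_0+\delta\ep)^2}{\gamma_u+\delta\ep}\Big(2-\frac{\ep}{|G_0|\rho_0}\Big).
\ee
If $2\delta|G_0|\rho_0\le A_0$, the maximum is at $\ep=0$ and $\gamma_*=2A_0^2/\gamma_u$. Inequality (\ref{crit}) is the same as $\eta_GKA_0>\gamma_*$, so it does not change as $\gamma_c$ grows. This is our main result:

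{\it Fix $\rho_0,G_0,G_1,K$ and $\beta,\Gamma,\gamma_u,D$. If Eq.~(\ref{crit}) holds, then for all sufficiently large $\gamma_c$ the controls (\ref{drive}) produce a lasing state that is stable at every wavelength, and hence nonlinearly stable. If the opposite strict inequality holds, that state is linearly unstable for all sufficiently large $\gamma_c$.}

For example, take any $g<0$ and $\Omega=\Omega_0(1+\cos\omega t)$, with $0<2\Omega_0V<|g|/\hbar$. The interaction is then attractive at all times, and freezing the controls at any instant gives an unstable laser. However small $\Omega_0$ is, a fixed $K$ satisfies Eq.~(\ref{crit}). The pump depth is $O(\gamma_c^{-1})$ and the relative ripple of the output flux is $O(\gamma_c^{-1/2})$, so the laser is nearly continuous.

The mechanism can be read from $v$ at $s=1$, which gives $\chi\propto1+K(\gamma_u/A_0)\cos\omega t$ to leading order. A local change of gain detunes the driven relaxation oscillation and shifts its phase. For large $K$ this reverses the density response during part of each cycle. The IR field makes the attraction strongest during that part.\\

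It remains to ask how small $\gamma_c$ can be if $G(t)<0$ is required at all times. We allow arbitrary periodic waveforms. For $q=0$, Eq.~(\ref{lin}) gives
\be
\frac{d}{dt}\Big(u^2+\theta^2+\frac{y^2}{b}\Big)=-(\mu+2\delta\ep)\frac{y^2}{b},\label{energy}
\ee
where, by Eq.~(\ref{unif}),
\[
\mu=2A+\dot b/b=\gamma_u-\gamma_c+\Gamma(\bar n+\rho)+R/\bar n.
\]
At $\ep=0$ the same identity holds without $\theta^2$, for any $q$. Suppose $\mu>0$ at all times, and apply the identity to the real and imaginary parts of a Floquet solution. If the multiplier has modulus at least one, then $y\equiv0$. Hence $u\equiv0$, and also $\theta\equiv0$ when $\ep>0$. So $\mu>0$ implies (i), and it implies (iii) when $q=0$. There are two cases.\\

a) $\gamma_c\le\gamma_u$. This includes the $^7$Li rates of Ref.~\cite{cv}. Here $\mu>0$ for every pump, so (i) holds. In Eq.~(\ref{coop}) the off-diagonal coefficients and the source are nonnegative. The solution that starts at $\chi=X=0$ therefore stays nonnegative, and by (i) it converges to the periodic one. Thus $\chi\ge0$, and $\chi\not\equiv0$ by Eq.~(\ref{sum}). Every $G(t)<0$ gives $\av{q\chi}<0$, and long waves grow.\\

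b) $\gamma_c>\gamma_u$. We construct a pump for which $\mu>0$ and $\chi$ takes negative values. Fix a unit of time and put $\nu=[\gamma_u(\gamma_c-\gamma_u)]^{1/2}$. For large $T_1$ let the period be $T=T_1+2+2\pi/\nu$. Let $\Delta(t)=\min(t,T_1-t)$ on $[0,T_1]$ and $\Delta=0$ on $[T_1,T]$, extended periodically. Convolve $\Delta$ with a fixed smooth probability density supported in $[-1,1]$, and multiply by $-c$ to obtain $\ell(t)$. Then
\[
\Gamma\rho=\gamma_ue^{\ell},\quad\Gamma\bar n=\gamma_c+\dot\ell,\quad\Gamma R=\ddot\ell+A(\gamma_c+\dot\ell)
\]
solve Eq.~(\ref{unif}). Both $\dot\ell$ and $\ddot\ell$ are $O(c)$ uniformly in $T_1$, and $\gamma_u\le A\le2\gamma_u$. We fix $c>0$ so small that $\bar n$, $R$ and $\mu=2A+\dot\ell+\ddot\ell/(\gamma_c+\dot\ell)$ are positive. Below, $C$ denotes constants independent of $T_1$.

Suppose that $\chi\ge0$ everywhere. On the plateau $[T_1+1,T-1]$ we have $\ell=0$, and Eq.~(\ref{chi}) reads
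\[
\ddot\chi+2\gamma_u\dot\chi+\gamma_u\gamma_c\chi=2\gamma_u.
\]
So $\chi-2/\gamma_c$ is a damped sinusoid of frequency $\nu$, and the plateau contains one full oscillation. Since $\chi\ge0$, its amplitude is at most $C$. Hence $|\chi|+|Y|\le C$ on the plateau, and therefore also at $t=0$ and $t=T_1$.

The second of Eqs.~(\ref{chi}) gives $Y\ge0$, and the first then gives $\chi\le C+t$ for $t\ge0$. Moreover $b\le Ce^{-c\Delta}$. For $t_1=T_1-t_2$ with $0<t_2<T_1$, it follows that
\[
\gamma_u\int_0^{t_1}Y\,dt\le Y(0)+\int_0^{t_1}b\chi\,dt\le C(1+T_1e^{-ct_2}),
\]
with $C$ independent of $t_2$ as well. Consequently
\[
\chi(t_1)\ge T_1-t_2-C(1+T_1e^{-ct_2}).
\]
Fix $t_2$ so that $Ce^{-ct_2}\le1/2$. Then $\chi(t_1)\to\infty$ as $T_1\to\infty$. But integrating Eq.~(\ref{chi}) backward from $T_1$ over the fixed time $t_2$ bounds $\chi(t_1)$ independently of $T_1$. This contradiction shows that, for large $T_1$, $\chi<0$ on some interval.

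Choose a smooth periodic $\hat G<0$, concentrated on that interval strongly enough that $\av{\hat G\rho\chi}>0$. Take $G=\sigma\hat G$ with $0<\sigma\le1$. Then (i) and (ii) hold. Equation~(\ref{chi}) gives $d(\chi^2+Y^2/b)/dt=2\chi-\mu Y^2/b$ and $\av Y=1$, so $\av\chi>0$. By Eq.~(\ref{long}),
\[
\lambda=-\ep\big[\ep\av\chi+2\sigma\av{\hat G\rho\chi}+O(\ep^2+\ep\sigma)\big].
\]
This is negative on an interval $0<\ep\le\ep_0$ that does not depend on $\sigma$. For $\ep_0$ small, the other two multipliers stay inside the unit circle there. Equation~(\ref{short}) covers $\ep\ge E$ uniformly in $\sigma$. On $[\ep_0,E]$, Eq.~(\ref{energy}) gives strict damping at $\sigma=0$, and continuity extends it to small $\sigma$. Thus (iii) holds for small $\sigma$. The two cases together prove:

{\it For given $\beta,\Gamma,D,\gamma_u,\gamma_c$, smooth periodic controls $R(t)>0$ and $G(t)<0$ with a stable uniform lasing state exist if and only if $\gamma_c>\gamma_u$.}\\

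To conclude, a constant IR field stabilizes the uniform attractive laser only by cancelling the attraction completely. A field synchronized with the pump needs to cancel only an arbitrarily small part of it, and this holds for any negative scattering length once the output coupling is large enough.

The results have limits. We have not estimated how large $\gamma_c$ must be for Eq.~(\ref{crit}) to apply, and case b) covers every ratio $\gamma_c/\gamma_u>1$ only for weak attraction. The damping of the phase mode is slow, about $\ep F(\ep)/\omega^2$, which is the same order as the growth it replaces. The model omits noise and the mean field of the uncondensed atoms. Finally, in a harmonic trap the relaxation frequency varies across the cloud, and we leave open whether a shaped pump can maintain the resonance there.

\end{document}
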